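# Sharp cores, separation laws and uniqueness for energy-maximizing vortices in a lake

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady vortices and vortex pairs of the lake equations that maximize kinetic energy among rearrangements of a vorticity concentrated at scale $\varepsilon$. Dekeyser proved that their cores have diameter $O(\varepsilon^\varsigma)$ for some $\varsigma\in(0,1]$. Under the same hypotheses we prove that each core is asymptotically a disc whose radius is an explicit multiple of $\varepsilon$. We also find the exact separation and orientation of a pair that collapses onto one deepest point. For an arbitrary bounded profile and smooth depth, we prove that a maximizer is determined by the centres of its cores. This gives uniqueness and nonlinear stability of individual maximizers.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^2$ be a bounded $C^1$ domain, possibly with islands, and let $d(x)=\operatorname{dist}(x,\partial\Omega)$. The depth $b\in C^{0,\alpha}(\overline\Omega)\cap C^1(\Omega)$ is positive in $\Omega$. We put $\beta=\max b$ and assume that $\nabla b$ is bounded on $\{b>\beta/2\}$. Points of $\overline\Omega$ where $b=\beta$ are called *deepest*.

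Let $d\mu=b\,dx$, let $N(x)=\frac1{2\pi}\log\frac1{|x|}$, and let $g$ be the Dirichlet Green function of $-\Delta$. A potential vorticity $\zeta$ has stream function and energy
$$K\zeta(x)=\int K(x,y)\zeta(y)\,d\mu(y),\qquad E(\zeta)=\tfrac12\int\zeta\,K\zeta\,d\mu .$$
We assume the following about the kernel.

**(K)** $K$ is symmetric and continuous off the diagonal, and $-\operatorname{div}(b^{-1}\nabla K(\cdot,y))=\delta_y$. The function $K(x,y)-b(x)g(x,y)$ is bounded and is $H^1_{\rm loc}$ in $x$. Moreover $E(\zeta)>0$ for $\zeta\neq0$.

This is the framework of [D2]. It is established in [D1] for the lakes in the main theorems of [D2], namely positive depths in $C^1(\overline\Omega)$ and powers of a regularized distance to the shore. The regular part $H(x,y)=K(x,y)-b(y)N(x-y)$ is continuous on $\Omega\times\Omega$ (Lemma 5).

Let $n\in\{1,2\}$ and fix strengths $\kappa_1>0>\kappa_2$. When $n=1$, all terms involving the second vortex are omitted. Fix $p\in(1,\infty)$ and *profiles* $f_i^*\in L^p(\mathbb R^2)$. These are nonnegative, radially nonincreasing, of integral one, and positive exactly on a disc $B_{a_i}=B(0,a_i)$.

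Let $\mathcal R_\varepsilon$ be the set of $\zeta=\sum\kappa_i\rho_i$ with $\rho_i\ge0$, $\rho_1\rho_2=0$ and
$$\mu\{\rho_i>t\}=\varepsilon^2\,|\{f_i^*>\varepsilon^2t\}|\qquad(t\geq0).$$
A *maximizer* maximizes $E$ on $\mathcal R_\varepsilon$. Its *cores* are $S_i=\operatorname{supp}\rho_i$. Up to a scalar factor, the problem in the main theorems of [D2] is the case $f_1^*=f_2^*$, $\pi a_i^2=1$, $\kappa_1=\tau$, $\kappa_2=\tau-1$.

Throughout, $\varepsilon$ is small and $L=\log(1/\varepsilon)$. The constants $c,C>0$ may change from line to line. All estimates are uniform over maximizers.

### 1.2 Previous results

* Dekeyser [D2] proved that $\operatorname{diam}S_i=O(\varepsilon^\varsigma)$ for some $\varsigma\in(0,1]$, and that limits in measure of the rescaled vortices are radial. He located the pair by a Kirchhoff–Routh function when $b$ has at least two interior deepest points. In general he bounded the separation, and the distance to the shore, from below by $L^{-C}$.
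* Cao, Zhan and Zou [CZZ] treated one-signed lake vortices with a prescribed vorticity function. They obtained diameter $O(\varepsilon)$ when there is an interior deepest point, and $\varepsilon^{1+o(1)}$ otherwise. Their stability theorem assumes that the solution is a strict local maximizer, which they leave open.
* For $b\equiv1$, Wang and Zuo [WZ] treated pairs with general profiles. They proved diameter $O(\varepsilon)$, convergence of the shapes, and stability of the *set* of maximizers.
* For $b\equiv1$, local uniqueness is known for patches [CGPY] and for power nonlinearities [CYZ]. See [CLQZZ] for a family of thin vortex rings. Cao, Wang and Wang [CWW] recently proved finiteness and individual stability of maximizing *patches* in smooth convex domains.

I know of no uniqueness theorem for concentrated maximizers in a general rearrangement class, even when $b\equiv1$. In such a class, the relation between vorticity and stream function is unknown, may be discontinuous, and may differ from one maximizer to another.

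### 1.3 New results

Near a point $X=(X^1,X^2)\in\Omega$ we use the chart
$$\Phi_X(x)=\Big(b(X)^{-1/2}\int_{X^1}^{x^1}b(t,x^2)\,dt,\ \ b(X)^{1/2}(x^2-X^2)\Big),$$
which carries $\mu$ to Lebesgue measure. The *centres* $X=(X_i)$ and *shapes* $f=(f_i)$ of a maximizer are defined by
$$\int\Phi_{X_i}\rho_i\,d\mu=0,\qquad \rho_i=\varepsilon^{-2}f_i(\Phi_{X_i}/\varepsilon).$$
Section 4 shows that they are well defined. With $I(f)=\int f\,(N*f)$, put
$$W_\varepsilon(X)=\sum_i\frac{\kappa_i^2}2\Big[\frac{b(X_i)}{2\pi}\log\frac{\sqrt{b(X_i)}}\varepsilon+b(X_i)I(f_i^*)+H(X_i,X_i)\Big]+\kappa_1\kappa_2K(X_1,X_2).$$

**Theorem 1 (sharp cores).** There is $\sigma>0$ such that, as $\varepsilon\to0$, every maximizer satisfies:

(a) $B(X_i,(1-o(1))r_i)\subset S_i\subset B(X_i,(1+o(1))r_i)$, where $r_i=a_i\varepsilon/\sqrt\beta$;

(b) $f_i\to f_i^*$ in $L^p$;

(c) both $\max_{\mathcal R_\varepsilon} E$ and $W_\varepsilon(X)$ equal $\max W_\varepsilon+O(\varepsilon^\sigma)$.

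Thus Theorem A of [D2] holds with $\varsigma=1$, and in its normalization $\operatorname{diam}S_i/\varepsilon\to2/\sqrt{\pi\beta}$. Nothing is assumed about the number or position of the deepest points.

**Theorem 2 (location).**

(a) Let $n=2$. Suppose that there is only one deepest point $P$, that $P\in\Omega$, and that $b$ is $C^2$ near $P$. Suppose that $Q=-D^2b(P)/\beta$ has eigenvalues $0<q_1\le q_2$. Then $\sqrt L\,(X_1-P,X_2-P)$ is bounded, and its limit points have the form
$$\frac{(\kappa_2^2\eta,\,-\kappa_1^2\eta)}{\kappa_1^2+\kappa_2^2},\qquad\text{where}\quad Q\eta=q_1\eta,\quad|\eta|^2=\frac{2(\kappa_1^2+\kappa_2^2)}{|\kappa_1\kappa_2|\,q_1}.$$
In particular $|X_1-X_2|\sim|\eta|L^{-1/2}$, and the pair aligns with a flattest direction of the bottom.

(b) If $b\le\beta-c\,d$ in $\Omega$, so that the deepest points are on the shore, then $c/L\le d(X_i)\le C/L$.

The scale $L^{-1/2}$ also occurs in constructed clusters of helical vortices [CW].

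The remaining results use one more hypothesis.

**(S)** The profiles are bounded, and $b$ extends to a $C^\infty$ function on a neighbourhood of the set of deepest points.

No continuity or strict monotonicity of the profiles is required.

**Theorem 3 (rigidity).** Assume (S). For small $\varepsilon$, any two maximizers, with centres and shapes $(X,f)$ and $(X',f')$, satisfy
$$\|f-f^*\|_{L^1}+|\nabla W_\varepsilon(X)|\le\varepsilon L^C,\tag{1}$$
$$\|f-f'\|_{L^1}+|\nabla W_\varepsilon(X)-\nabla W_\varepsilon(X')|\le\varepsilon L^C\,|X-X'|.\tag{2}$$
In particular, a maximizer is determined by its centres. Moreover, Theorem 1(a) holds with $r_i=a_i\varepsilon/\sqrt{b(X_i)}$ and with $\varepsilon L^C$ in place of $o(1)$.

**Theorem 4 (uniqueness and stability).** Assume (S) and let $\varepsilon$ be small.

(a) In the situation of Theorem 2(a) with $q_1<q_2$, there are at most two maximizers, one for each sign of $\eta$. If $\kappa_2=-\kappa_1$ and $f_1^*=f_2^*$, there are exactly two, $\pm\zeta$.

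(b) Suppose that there are at least $n$ deepest points, all interior and nondegenerate. Then $X$ is close to an $n$-tuple of distinct deepest points, and each such tuple carries at most one maximizer.

(c) Suppose that $b\equiv1$ and that all global maxima of $\frac12\sum\kappa_i^2H(X_i,X_i)+\kappa_1\kappa_2K(X_1,X_2)$ are nondegenerate. Then $X$ is close to one of them, and each carries at most one maximizer.

(d) In the situation of Theorem 2(a), suppose that $\Omega$, $b$ and $K$ are invariant under rotations about $P$. Then the maximizer is unique up to rotation.

In cases (a)–(c), each maximizer $\zeta$ is Lyapunov stable in $L^p(\mu)$ for every $p\in(1,\infty)$. That is, $\sup_t\|\tilde\zeta(t)-\zeta\|_p\to0$ as $\|\tilde\zeta(0)-\zeta\|_p\to0$, uniformly over $L^p$-continuous curves $\tilde\zeta$ that conserve $E$ and the $\mu$-distribution function.

These are the usual conservation laws of the lake equations; see [CZZ].

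Sections 3 and 4 refine Turkington's energy method [T]. The main new ingredient is the rigidity estimate of Section 5, which compares two vortices level set by level set. Blowing up a normalized difference is a standard device in uniqueness proofs, as in [CGPY]. The Fourier analysis of a radial vortex goes back to Kelvin; see [GS] for a modern treatment.

## 2. Preliminaries

We first note that, uniformly on $\Omega\times\Omega$,
$$K(x,y)=\frac{b(x)}{2\pi}\log\Big(1+\frac{d(x)}{|x-y|}\Big)+O(1).\tag{3}$$
For the lower bound, compare $g$ with the Green function of $B(x,d(x))$. For the upper bound, since $\Omega$ is $C^1$, there is a disc $B(x^*,c\,d(x))$ outside $\Omega$ with $|x-x^*|\le2d(x)$. The maximum principle then gives
$$2\pi g(x,y)\le\log\frac{(1+2/c)\,|y-x^*|}{|y-x|}.$$

For $A>0$, let $\mathcal U_A$ be the set of $X\in\Omega^n$ with
$$d(X_i)\ge L^{-A},\qquad |X_1-X_2|\ge L^{-A},\qquad b(X_i)\ge\beta-A\frac{\log L}L .$$
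For such $X$ put $B^i=B(X_i,L^{-A-1})$. For small $\varepsilon$ the discs $4B^i$ are disjoint and lie in $\Omega\cap\{b>\beta/2\}$, and $\prod B^i\subset\mathcal U_{A+1}$.

**Lemma 5.** The function $H$ is continuous on $\Omega\times\Omega$. For each $A$ there are $\sigma,C>0$ such that, for $X\in\mathcal U_A$,
$$\|H\|_{C^\sigma(B^i\times B^i)}+\|K\|_{C^\sigma(B^1\times B^2)}\le L^C.$$
Under (S), we have $K=U(x,y)N(x-y)+\tilde U(x,y)$ on $B^i\times B^i$, where $U(x,x)=b(x)$, $\tilde U(x,x)=H(x,x)$ and
$$\|U\|_{C^4}+\|\tilde U\|_{C^4}+\|K\|_{C^4(B^1\times B^2)}\le L^C.$$
Near an interior deepest point, this decomposition holds with $U,\tilde U\in C^4$ independent of $\varepsilon$.

*Proof.* The function $H(\cdot,y)\in H^1_{\rm loc}$ solves
$$-\operatorname{div}(b^{-1}\nabla H)=\operatorname{div}\big((b(y)/b-1)\nabla N(\cdot-y)\big).$$
On $2B^i\times 2B^i$ the vector field on the right is bounded, and $|H|\le C\log L$ by (3). The rescaled interior Hölder estimate [GT, Theorem 8.24] gives the bound in $x$. The identity $H(x,y)-H(y,x)=(b(x)-b(y))N(x-y)$ then gives the bound in $y$. The same argument on fixed discs proves continuity. On $2B^1\times 2B^2$, the kernel $K$ is $O(\log L)$ and solves the homogeneous equation in each variable, so its bounds follow from interior estimates.

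Under (S) we use Hadamard's parametrix. The function $\tilde K=K/\sqrt{b(x)b(y)}$ is a symmetric fundamental solution of $\mathcal P=-\Delta+\sqrt b\,\Delta(b^{-1/2})$. Set $U_0=1$ and
$$U_j(x,y)=\frac1{4j}\int_0^1t^{j-1}\,[\mathcal PU_{j-1}(\cdot,y)](y+t(x-y))\,dt,$$
so that $4j\big(j+(x-y)\cdot\nabla_x\big)U_j=\mathcal P_xU_{j-1}$. Let $\chi$ be a cutoff equal to $1$ on $2B^i$ and supported in $3B^i$. For $y\in B^i$ put
$$Z(x,y)=\chi(x)\sum_{j=0}^{6}U_j(x,y)|x-y|^{2j}N(x-y).$$
The logarithmic terms in $\mathcal P_xZ$ telescope. Hence $\mathcal P_xZ=\delta_y+r(x,y)$ with $\|r\|_{C^{11}}\le L^C$, and therefore
$$Z(x,y)-\tilde K(x,y)=\int\tilde K(x,z)r(z,y)\,dz .$$
The $y$-derivatives of this integral up to order four are bounded by $L^C$ and solve $\mathcal P_xw=\partial_y^\gamma r$. Interior Schauder estimates complete the proof. The same construction works on a small fixed disc about an interior deepest point. ∎

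The next lemma is Burton's convexity argument [B1].

**Lemma 6.** Let $\mathcal R\subset L^p$ be a rearrangement class on $(\Omega,\mu)$, or on a disc with Lebesgue measure. Let $\mathcal Q$ be a weakly sequentially continuous quadratic form that is positive on nonzero functions of integral zero. Then every maximizing sequence in $\mathcal R$ has a subsequence converging in norm to a maximizer. Every maximizer $\zeta$ also maximizes the linear functional $\mathcal Q(\zeta,\cdot)$ on $\mathcal R$.

*Proof.* Let $\zeta$ be a weak limit of a maximizing sequence. By the Hardy–Littlewood inequality, $\mathcal Q(\zeta,\cdot)$ attains its supremum over $\mathcal R$ at a suitably ordered rearrangement $\zeta'$. Then $\mathcal Q(\zeta,\zeta'-\zeta)\ge0$, so $\mathcal Q(\zeta')\ge\mathcal Q(\zeta)+\mathcal Q(\zeta'-\zeta)$. Hence $\zeta=\zeta'\in\mathcal R$. The norm is constant on $\mathcal R$, so the convergence is strong. A constant sequence gives the last assertion. ∎

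The lemma applies to $E$ and to $I$. In particular maximizers exist. By exchanging sets of equal measure, we see that each maximizer satisfies
$$\operatorname*{ess\,inf}_{\{\rho_i>t\}}u_i\ \ge\ \operatorname*{ess\,sup}_{\{\rho_i\le t\}}u_i\quad(t\ge0),\qquad u_i:=\frac{K\zeta}{\kappa_i}=K\rho_i-\Big|\frac{\kappa_j}{\kappa_i}\Big|K\rho_j,\tag{4}$$
where $j$ is the other index.

## 3. The cores have diameter $O(\varepsilon)$

**Proposition 7.** There are $A,C$ such that every maximizer satisfies $\operatorname{diam}S_i\le C\varepsilon$ and $\prod S_i\subset\mathcal U_A$.

*Proof.* Let $\rho$ be any rearrangement of some $\rho_i$. Hölder's inequality gives $\int\log^+(\varepsilon/|x-y|)\rho(y)\,d\mu(y)\le C$. So (3) yields
$$K\rho(x)=\frac{b(x)}{2\pi}\int\log\Big(1+\frac{d(x)}{\varepsilon+|x-y|}\Big)\rho(y)\,d\mu(y)+O(1).\tag{5}$$
Thus $-C\le K\rho\le\beta L/2\pi+C$, and $K\rho$ has oscillation $O(1)$ on sets of diameter $O(\varepsilon)$. Put
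$$J_\rho(x)=\int\log(1+|x-y|/\varepsilon)\,\rho(y)\,d\mu(y),$$
and fix $R_0$ with $R_0^2\beta/2>\max a_i^2$.

*Step 1: a competitor.* Using an interior cone, choose points $P_i$ within $L^{-1/\alpha}$ of a deepest point, with $d(P_i)$ and $|P_1-P_2|$ at least $cL^{-1/\alpha}$. Placing the vortices in the discs $B(P_i,R_0\varepsilon)$ gives
$$\max E\ge\sum\kappa_i^2\,\frac{\beta L}{4\pi}-C\log L.$$
Now $2E(\zeta)=\sum\kappa_i^2\int\rho_iu_i\,d\mu$ and $u_i\le\beta L/2\pi+C$. It follows that $\sup u_i\ge\beta L/2\pi-C\log L$ for each $i$.

*Step 2: points where $u_i$ is large.* Suppose that $u_i(x)\ge\beta L/2\pi-C\log L$. The logarithm in (5) is at most $\log(1+d(x)/\varepsilon)$, and also at most $L+C-\log(1+|x-y|/\varepsilon)$. Therefore
$$b(x)\ge\beta-C\frac{\log L}L,\quad d(x)\ge L^{-C},\quad J_{\rho_i}(x)\le C\log L,\quad K\rho_j(x)\le C\log L.\tag{6}$$

*Step 3: all points of $S_i$ are such points.* Choose $x$ with $u_i(x)\ge\sup u_i-1$. By (6), the disc $B(x,R_0\varepsilon)$ lies in $\Omega$ and has larger $\mu$-measure than $\{\rho_i>0\}$. So it meets $\{\rho_i=0\}$ in a set of positive measure. The oscillation bound and (4) give
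$$\sup u_i-C\le u_i\le\sup u_i\quad\text{on }S_i.\tag{7}$$
Hence (6) holds at every $x\in S_i$. By Chebyshev's inequality, each disc $B(x,\varepsilon L^C)$ with $x\in S_i$ carries more than half of the mass of $\rho_i$. Any two such discs meet, so $\operatorname{diam}S_i\le\varepsilon L^C$. The last bound in (6), together with (5), then gives $\operatorname{dist}(S_1,S_2)\ge L^{-C}$.

*Step 4: removing the logarithms.* Fix $x_0\in S_i$, and let $D=B(x_0,\varepsilon L^C)$ contain $S_i$ and $B(x_0,R_0\varepsilon)$. For $x\in D$ and any rearrangement $\rho$ of $\rho_i$ supported in $D$, formula (5) gives
$$K\rho(x)=\frac{b(x_0)}{2\pi}\Big(\log\frac{d(x_0)}\varepsilon-J_\rho(x)\Big)+O(1),\qquad K\rho_j(x)=K\rho_j(x_0)+O(1).$$
Replace $\rho_i$ by a rearrangement supported in $B(x_0,R_0\varepsilon)$, keeping $\rho_j$ fixed. The energy cannot increase, so $\int J_{\rho_i}\rho_i\,d\mu\le C$. By (7) and the last display, $J_{\rho_i}$ has bounded oscillation on $S_i$. Thus $J_{\rho_i}\le C$ on $S_i$, and the Chebyshev argument now gives $\operatorname{diam}S_i\le C\varepsilon$. ∎

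## 4. Proofs of Theorems 1 and 2

### 4.1 Centres, shapes and the energy

For $X\in\mathcal U_A$ we have $\det D\Phi_{X_i}=b$ and $D\Phi_{X_i}(x)=\sqrt{b(X_i)}\,\mathrm{Id}+O(|x-X_i|)$ on $B^i$. So $\Phi_{X_i}$ has an inverse $\Theta_{X_i}$, and for bounded $z$,
$$\Theta_{X_i}(\varepsilon z)=X_i+\varepsilon z/\sqrt{b(X_i)}+O(\varepsilon^2).\tag{8}$$

The equation $\int\Phi_{X_i}\rho_i\,d\mu=0$ has exactly one solution in the smallest coordinate rectangle containing $S_i$. Indeed, its second component determines $X_i^2$. Its first component, multiplied by $\sqrt{b(X_i)}$, is strictly decreasing in $X_i^1$ and changes sign. This defines the centres. After increasing $A$, they lie in $\mathcal U_A$.

By Proposition 7, the shapes vanish outside a fixed disc $B_R$, and we take $R>2\max a_i$. Let $\mathcal F_i$ be the set of Lebesgue rearrangements of $f_i^*$ in $B_R$. Then $f_i\in\mathcal F_i$ and $\int zf_i\,dz=0$. Conversely, any $X\in\mathcal U_A$ and $f\in\prod\mathcal F_i$ define
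$$\zeta[X,f]=\sum\kappa_i\varepsilon^{-2}f_i(\Phi_{X_i}/\varepsilon)\in\mathcal R_\varepsilon.$$

Define remainders $k_{ij}(X;z,z')$ for $z,z'\in B_{3R}$ by
$$K\big(\Theta_{X_i}(\varepsilon z),\Theta_{X_j}(\varepsilon z')\big)=k_{ij}+\begin{cases}b(X_i)\Big[N(z-z')+\frac1{2\pi}\log\frac{\sqrt{b(X_i)}}\varepsilon\Big]+H(X_i,X_i),&i=j,\\ K(X_1,X_2),&i\ne j.\end{cases}$$
By Lemma 5, after decreasing $\sigma$, we have $|k_{ij}|\le\varepsilon^\sigma(1+|\log|z-z'||)$. A change of variables gives the exact formula
$$E(\zeta[X,f])=W_\varepsilon(X)-\sum_i\frac{\kappa_i^2b(X_i)}2\big(I(f_i^*)-I(f_i)\big)+\sum_{i,j}\frac{\kappa_i\kappa_j}2\iint k_{ij}f_i(z)f_j(z').\tag{9}$$

We write $kf=\int k(\cdot,z')f(z')\,dz'$. For a maximizer, the function
$$v_i=N*f_i+\frac1{b(X_i)}\sum_j\frac{\kappa_j}{\kappa_i}k_{ij}f_j\tag{10}$$
equals $u_i(\Theta_{X_i}(\varepsilon z))/b(X_i)$ up to an additive constant. By (4), $f_i$ is *ordered by* $v_i$. This means that each set $\{f_i>t\}$ lies, up to a null set, between $\{v_i>\lambda\}$ and $\{v_i\ge\lambda\}$ for some $\lambda$. Here and below, these sets are taken in $B_R$.

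We need one elementary fact. Let $V=N*f_i^*$, which is radial and strictly decreasing. Suppose that $|v-V|\le\vartheta$ on $B_R$, and that some set of area $\pi s^2$, with $0<s\le a_i$, lies between $\{v>\lambda\}$ and $\{v\ge\lambda\}$. Comparing areas gives $|\lambda-V(s)|\le\vartheta$. Hence
$$\{V>V(s)+2\vartheta\}\subset\{v>\lambda\}\subset\{v\ge\lambda\}\subset\{V\ge V(s)-2\vartheta\}.\tag{11}$$

### 4.2 Proof of Theorem 1

By (3), uniformly in $X$,
$$W_\varepsilon(X)=\sum\frac{\kappa_i^2}{4\pi}b(X_i)\log\frac{d(X_i)}\varepsilon-|\kappa_1\kappa_2|K(X_1,X_2)+O(1).\tag{12}$$
Comparison with the points $P_i$ of Proposition 7 shows that $W_\varepsilon$ attains its maximum, and does so in $\mathcal U_A$ if $A$ is large.

Test (9) at such a maximum point with $f=f^*$. This gives $\max E\ge\max W_\varepsilon-C\varepsilon^\sigma$. Now apply (9) to a maximizer and use Riesz's inequality $I(f_i)\le I(f_i^*)$. We obtain (c), and also $I(f_i)\to I(f_i^*)$.

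By Lemma 6, along any sequence $\varepsilon\to0$ the shapes $f_i$ subconverge in $L^p$ to a maximizer of $I$ on $\mathcal F_i$. On $B_{2R}$, the kernel $N$ differs by a constant from a positive, strictly decreasing radial kernel. For such a kernel, equality in Riesz's inequality holds only for translates of $f_i^*$ [LL, Theorem 3.9]. The limit has barycentre zero, so it equals $f_i^*$. This proves (b).

It follows that $v_i\to N*f_i^*$ uniformly on $B_R$. Now (a) follows from (11) with $s=a_i$, from (8), and from $b(X_i)\to\beta$. ∎

### 4.3 Proof of Theorem 2

(a) Since $b(X_i)\to\beta$, both centres tend to $P$. Put $m=|\kappa_1\kappa_2|$ and $\Sigma=\kappa_1^2+\kappa_2^2$. For any configuration tending to $(P,P)$, write $X_i=P+y_i/\sqrt L$. Taylor's formula and the continuity of $H$ give, for a constant $c_\varepsilon$,
$$\frac{2\pi}\beta\big(W_\varepsilon(X)-c_\varepsilon\big)=-\frac{1+o(1)}4\sum\kappa_i^2\,y_i\cdot Qy_i+(m+o(1))\log|y_1-y_2|+o(1).$$
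Here the term $(\beta-b(X_2))\log L=o(1)|y_2|^2$ has been absorbed into the first sum.

By Theorem 1(c), the rescaled centres $y$ stay in a compact subset of $\{y_1\ne y_2\}$, and their limit points maximize
$$w(y)=-\frac14\sum\kappa_i^2\,y_i\cdot Qy_i+m\log|y_1-y_2|.$$
In the variables $\bar y=(\kappa_1^2y_1+\kappa_2^2y_2)/\Sigma$ and $\eta=y_1-y_2$,
$$w=-\frac\Sigma4\,\bar y\cdot Q\bar y-\frac{m^2}{4\Sigma}\,\eta\cdot Q\eta+m\log|\eta|.\tag{13}$$
The maxima are given by $\bar y=0$, $Q\eta=q_1\eta$ and $|\eta|^2=2\Sigma/(mq_1)$, as claimed.

(b) In an interior cone at a deepest point, choose points $P_i$ whose distances to the vertex, to the shore and to each other are all comparable to $1/L$. Then $b(P_i)\ge\beta-C/L$ and $K(P_1,P_2)\le C$. By (12),
$$\max W_\varepsilon\ge\sum\frac{\kappa_i^2\beta}{4\pi}(L-\log L)-C.$$
For a maximizer, put $t_i=L\,d(X_i)$. Since $\log(d(X_i)/\varepsilon)\ge L/2$,
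$$b(X_i)\log\frac{d(X_i)}\varepsilon\le\beta(L-\log L)+\beta\log t_i-\frac c2t_i .$$
The function $\beta\log t-ct/2$ is bounded above and tends to $-\infty$ at $0$ and at $\infty$. Theorem 1(c) and (12) therefore confine each $t_i$ to a compact subset of $(0,\infty)$. ∎

## 5. Rigidity of a nearly radial vortex

Fix one bounded profile $f^*$ and drop the index $i$. Put $M=\operatorname{ess\,sup} f^*$ and $V=N*f^*$.

For $0<t<M$, let $s(t)$ be the radius of the disc $\{f^*>t\}$. Let $\nu$ be the image of Lebesgue measure on $(0,M)$ under $s(\cdot)$. It is a measure on $(0,a]$ of finite mass $M$, so
$$\nu((0,s))\to0\quad\text{as }s\to0.\tag{14}$$
For $f\in\mathcal F$, the set $\{f>t\}$ depends, up to a null set, only on $s=s(t)$. We call it the *layer* $D_s$. Then
$$f=\int1_{D_s}\,d\nu(s),\qquad|D_s|=\pi s^2,\qquad -2rV'(r)=\int\min(r,s)^2\,d\nu(s).\tag{15}$$
Statements about layers are meant for $\nu$-a.e. $s$.

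**Definition.** A *$\delta$-vortex* is a triple $(f,k,\varphi)$ with the following properties.

* $f\in\mathcal F$, $\int zf\,dz=0$, $\|f-f^*\|_{L^1}\le\delta$ and $\|\varphi\|_{C^2(\overline B_R)}\le\delta$.
* The kernel $k$ is $C^2$ off the diagonal of $B_{3R}\times B_{3R}$. It satisfies $|k|\le\delta(1+|\log|z-z'||)$ and
$$|\nabla_zk|+|(\nabla_z+\nabla_{z'})\nabla_zk|\le\frac\delta{|z-z'|},\qquad|\nabla^2_zk|\le\frac\delta{|z-z'|^2}.\tag{16}$$
* $f$ is ordered by $v=N*f+kf+\varphi$.

Let $[\,\cdot\,]_\gamma$ denote the Hölder seminorm of order $\gamma$ on $B_R$.

**Proposition 8.** There are $\delta_0,C>0$ such that any two $\delta_0$-vortices $(f,k,\varphi)$ and $(\tilde f,\tilde k,\tilde\varphi)$ satisfy
$$\|f-\tilde f\|_{L^1}+[v-\tilde v]_{1/2}\le C[e]_{1/2},\qquad\text{where } e=(k-\tilde k)\tilde f+\varphi-\tilde\varphi .$$

In this section $o(1)$ refers to $\delta\to0$. Since $0\le f\le M$, we have $v\to V$ in $C^1(\overline B_R)$. By (11), $B_{s-o(1)}\subset D_s\subset B_{s+o(1)}$ uniformly in $s$. This says little about very small layers, which the next lemma controls.

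We write $\Gamma$ for either of the kernels $N(z-z')$ and $k/\delta$. Both satisfy (16) with a constant in place of $\delta$.

### 5.1 The peak is nondegenerate

**Lemma 9.** Let $\delta$ be small and let $z_0$ be a maximum point of $v$. Then, on $B_R$,
$$|\nabla v(z)|\le C|z-z_0|,\qquad-(z-z_0)\cdot\nabla v(z)\ge c|z-z_0|^2.$$

*Proof.* We have $z_0=o(1)$ and $\nabla v(z_0)=0$. Write $t=|z-z_0|$.

*Step 1: one layer.* Let $D\subset B_R$ have area $\pi s^2$. We claim that
$$|\nabla\Gamma1_D(z)-\nabla\Gamma1_D(z_0)|\le\begin{cases}Cs&\text{always},\\ Ct&\text{if }B(z_0,s/4)\subset D.\end{cases}\tag{17}$$
The first bound follows from $\int_D|z-z'|^{-1}dz'\le2\pi s$. It implies the second when $t\ge s/16$.

For $t<s/16$, take a cutoff $\chi$ equal to $1$ on $B(z_0,s/8)$ and supported in $B(z_0,s/4)$, with $|\nabla\chi|\le C/s$. On $B(z_0,s/16)$ we have $|\nabla^2\Gamma(1_D-\chi)|\le Cs^{-2}|D|\le C$. Using $z'-z$ as the variable of integration, we also have
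$$\nabla^2(\Gamma\chi)(z)=\int\big[\chi\,(\nabla_z+\nabla_{z'})\nabla_z\Gamma+\nabla_z\Gamma\otimes\nabla\chi\big]dz'=O(1).$$
This proves (17).

*Step 2: the large layers.* By (14), we can fix $s_0<a/3$ so that $\omega=\nu((0,3s_0))$ is as small as we wish. We take $\delta$ small afterwards.

Let $f_{\rm out}$ and $f^*_{\rm out}$ be the contributions of the layers $s\ge s_0$ to $f$ and $f^*$. They are the truncations of $f$ and $f^*$ at one height $M_0\in[M-\omega,M]$. For $s\ge s_0$ we have $D_s\supset B_{3s/4}\supset B(z_0,s/4)$. Hence $f_{\rm out}-f^*_{\rm out}$ vanishes on $B_{3s_0/4}$, and its $L^1$ norm is at most $\delta$. It follows that
$$D^2(N*f_{\rm out})=-\tfrac{M_0}2\,\mathrm{Id}+o(1)\quad\text{on }B(z_0,s_0/2).$$
Use (17) for $kf_{\rm out}$, and the $C^2$ bound for $\varphi$. With $\psi_s=N*1_{D_s}+k1_{D_s}$, we obtain for $t\le s_0/2$
$$\Big|\nabla v(z)+\frac M2(z-z_0)\Big|\le(\omega+o(1))\,t+\int_{(0,s_0)}|\nabla\psi_s(z)-\nabla\psi_s(z_0)|\,d\nu(s).\tag{18}$$

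*Step 3: induction on scales.* Let $\mathsf P(r)$ be the statement
$$\Big|\nabla v(z)+\frac M2(z-z_0)\Big|\le\frac M8\max(t,r)\quad\text{whenever }t\le2s_0.$$
By (15) and the $C^1$ convergence, the left side is at most $\omega t/2+o(1)$. So $\mathsf P(s_0)$ holds. For the same reason, the inequality holds in the range $s_0/2\le t\le2s_0$ for every $r\geq0$.

Assume $\mathsf P(r)$ for some $r\le s_0$. Integrating along rays gives
$$\Big|v(z_0)-v(z)-\frac M4t^2\Big|\le\frac M{16}(t^2+r^2)\qquad(t\le2s_0).\tag{19}$$
Let $r\le s<s_0$, and let $\lambda$ be the level of $D_s$. By (11), $\{v\ge\lambda\}\subset B(z_0,2s_0)$.

Suppose that $v\le\lambda$ at some point of $B(z_0,s/4)$. Then (19) gives $v(z_0)-\lambda\le\frac{21}{256}Ms^2$. A second use of (19) gives $t^2\le\frac{37}{48}s^2$ on $\{v\ge\lambda\}$. This contradicts $|D_s|=\pi s^2$. Hence $B(z_0,s/4)\subset D_s$.

In (18), we may therefore use the second bound of (17) for $s\ge r$, and the first for $s<r$. The right side of (18) is then at most
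$$(C\omega+o(1))\max(t,r)\le\frac M{16}\max(t,r)\le\frac M8\max(t,r/2).$$
Here $C$ is independent of $s_0$, and $o(1)$ is independent of $r$. Thus $\mathsf P(r/2)$ holds, and iteration gives $\mathsf P(0)$.

This proves the lemma for $t\le2s_0$. For $t\geq 2s_0$, it follows from the $C^1$ convergence and from $V'<0$ on $(0,R]$. ∎

In particular, the level sets of $v$ are null sets.

### 5.2 Comparing layers

Consider two $\delta$-vortices, with layers $D_s$ and $\tilde D_s$. Put $h=v-\tilde v$ and $\tau=[h]_{1/2}$.

**Lemma 10.** For small $\delta$ and $0\le\gamma<1$,
$$\sup_y\int_{D_s\triangle\tilde D_s}|y-z|^{-\gamma}dz\le C_\gamma\,\tau\,s^{1/2-\gamma}.$$

*Proof.* The left side is always at most $Cs^{2-\gamma}$. So we may assume that $\tau\le c_0s^{3/2}$, for a small constant $c_0\le1$. We may also assume that the two layers differ.

Use polar coordinates $(t,\theta)$ about $z_0$. Put $u=v(z_0)-v$ and $h_0=h-h(z_0)$. By Lemma 9,
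$$ct^2\le u\le Ct^2,\qquad\partial_tu\ge ct,\qquad\text{and also}\quad|h_0|\le\tau t^{1/2}.$$
Write $D_s=\{u<\ell\}$ and $\tilde D_s=\{u+h_0<\tilde\ell\}$. Then $cs^2\le\ell\le Cs^2$, and $t\le Cs$ on $D_s$.

The two layers have equal area, so there are points $z_1\in D_s\setminus\tilde D_s$ and $z_2\in\tilde D_s\setminus D_s$. They satisfy
$$h_0(z_2)<\tilde\ell-\ell<h_0(z_1).$$
The second inequality gives $\tilde\ell\le Cs^2$. On $\tilde D_s$ we therefore have $ct^2\le Cs^2+s^{3/2}t^{1/2}$, so $t\le Cs$ there too. Consequently $|\tilde\ell-\ell|\le C\tau s^{1/2}$, and
$$D_s\triangle\tilde D_s\subset\{|u-\ell|\le C\tau s^{1/2}\},$$
with $C$ independent of $c_0$.

For small $c_0$, this set lies in $\{t\ge cs\}$. Since $\partial_tu\ge ct$, its intersection with each ray satisfies $\int t\,dt\le C\tau s^{1/2}$. Finally, $|y-z|\ge t|\sin(\theta-\theta_y)|$, where $\theta_y$ is the polar angle of $y$. Since $|\sin|^{-\gamma}$ is integrable, the lemma follows. ∎

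### 5.3 Proof of Proposition 8

Lemma 10 with $\gamma=0$ gives $\|f-\tilde f\|_{L^1}\le C\tau$. So it suffices to prove $\tau\le C[e]_{1/2}$. If this fails, there is a sequence of pairs with $\delta\to0$, $\tau>0$ and $[e]_{1/2}=o(\tau)$. We omit the index of the sequence.

*Step 1: compactness.* Join two points $z,y\in B_R$ by a radial segment and a circular arc centred at $z'\in B_R$. This path stays in $B_{3R}$, so (16) gives, for $\gamma\in\{1/2,3/4\}$,
$$|\Gamma(z,z')-\Gamma(y,z')|\le C|z-y|^\gamma\big(|z-z'|^{-\gamma}+|y-z'|^{-\gamma}\big).$$
Lemma 10 then yields
$$[\Gamma(1_{D_s}-1_{\tilde D_s})]_\gamma\le C\tau s^{1/2-\gamma}.\tag{20}$$
In the identity
$$h=N*(f-\tilde f)+k(f-\tilde f)+e,$$
the last two terms therefore have $C^{1/2}$ seminorm $o(\tau)$.

Fix any $s_1>0$. By (20), the layers $s\ge s_1$ contribute to $N*(f-\tilde f)/\tau$ a function with bounded $C^{3/4}$ seminorm. The layers $s<s_1$ contribute at most $C\nu((0,s_1))$ to the $C^{1/2}$ seminorm. By (14), the sequence is thus precompact in $C^{1/2}$ modulo constants. Along a subsequence,
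$$(h-h(0))/\tau\to\hat h\ \text{ in }C^{1/2}(\overline B_R),\qquad[\hat h]_{1/2}=1.$$

*Step 2: the limit equation.* Now use polar coordinates about the origin, and fix $s$. Both $v$ and $\tilde v$ tend to $V$ in $C^1$, and $V'(s)<0$. So $\partial D_s$ and $\partial\tilde D_s$ are eventually graphs $r(\theta)$ and $\tilde r(\theta)$ that tend uniformly to $s$. Apply the mean value theorem to $v$ between these graphs. For a constant $c_s$ depending on the term of the sequence, we get
$$\big(|V'(s)|+o(1)\big)\frac{r(\theta)-\tilde r(\theta)}\tau=\hat h(s,\theta)-c_s+o(1),$$
uniformly in $\theta$. Equality of the areas forces $c_s$ to tend to the mean $\hat h_0(s)$ of $\hat h(s,\cdot)$. Thus $(r-\tilde r)/\tau$ tends uniformly to
$$\xi(s,\theta)=\frac{\hat h(s,\theta)-\hat h_0(s)}{|V'(s)|},\qquad\text{and}\quad|\xi(s,\theta)|\le Cs^{-1/2}.$$

Lemma 10 with $\gamma=0$ allows dominated convergence in $s$. So $(f-\tilde f)/\tau$ converges weakly to the measure $d\mathfrak m=\xi(s,\theta)\,s\,d\theta\,d\nu(s)$. Consequently,
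$$\hat h=N*\mathfrak m+\text{const}\quad\text{a.e. in }B_R,\qquad\int z\,d\mathfrak m=0.\tag{21}$$

*Step 3: the limit is trivial.* Write $r_<=\min(r,s)$ and $r_>=\max(r,s)$. Let $\hat h_l$ and $\xi_l$ be the Fourier coefficients in $\theta$. For $l\ge1$, the Fourier series of $N$ and (21) give
$$\hat h_l(r)=\frac1{2l}\int\Big(\frac{r_<}{r_>}\Big)^l\xi_l(s)\,s\,d\nu(s).$$
Both sides are continuous, so this holds for every $r\in(0,R)$.

We have $\hat h_l=|V'|\xi_l$. Multiply the identity by $2r\overline{\xi_l(r)}$, integrate against $d\nu(r)$, and use (15). With the symmetric measure $d\Pi=r_<^2\,d\nu(r)\,d\nu(s)$, we obtain
$$\iint|\xi_l(r)|^2\,d\Pi=\frac1l\iint\Big(\frac{r_<}{r_>}\Big)^{l-1}\xi_l(s)\overline{\xi_l(r)}\,d\Pi .$$
These integrals are finite, by the bound on $\xi$.

For $l\ge2$, the Cauchy–Schwarz inequality gives $\xi_l=0$ $\nu$-a.e. For $l=1$, the identity says that $\iint|\xi_1(r)-\xi_1(s)|^2d\Pi=0$, so $\xi_1$ is $\nu$-a.e. constant. The second condition in (21) gives $\int\xi_1s^2\,d\nu=0$, so this constant is zero.

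Finally, $\xi$ is real and $\xi_0=0$. Hence $\mathfrak m=0$ and $\hat h$ is constant. This contradicts $[\hat h]_{1/2}=1$. ∎

## 6. Proofs of Theorems 3 and 4

### 6.1 Proof of Theorem 3

Let $\delta$ denote a quantity $\varepsilon L^C$, where $C$ may grow from line to line.

*The kernels.* Under (S), the map $\Theta_{X_i}(w)$ is smooth in $(X_i,w)$, with bounded derivatives. Put $x=\Theta_{X_i}(\varepsilon z)$, $y=\Theta_{X_i}(\varepsilon z')$ and $\hat z=(z-z')/|z-z'|$. Then
$$x-y=\varepsilon\,b(X_i)^{-1/2}\,T\,(z-z'),$$
where the matrix $T=T(X_i,\varepsilon z,\varepsilon z')$ is smooth and $T(X_i,0,0)=\mathrm{Id}$. By Lemma 5,
$$k_{ii}=\big(U(x,y)-b(X_i)\big)\Big[N(z-z')+\frac1{2\pi}\log\frac{\sqrt{b(X_i)}}\varepsilon\Big]+U(x,y)N(T\hat z)+\tilde U(x,y)-\tilde U(X_i,X_i).$$
Thus
$$k_{ii}=k^{(1)}(X,\varepsilon z,\varepsilon z')\,N(z-z')+k^{(2)}(X,\varepsilon z,\varepsilon z',\hat z),\qquad k_{12}=k^{(3)}(X,\varepsilon z,\varepsilon z').$$
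Each of the three functions on the right has $C^4$ norm at most $L^C$, and vanishes when its second and third arguments vanish.

The operator $\nabla_z+\nabla_{z'}$ annihilates $N(z-z')$ and $\hat z$. Hence $k_{ii}$ satisfies (16). The kernels $k_{12}$ and $k_{21}$ have $C^3$ norm at most $\delta$ in $(X,z,z')$. For all $i,j$, and for $l\le2$,
$$|\nabla_X^lk_{ij}|\le\delta\big(1+|\log|z-z'||\big),\qquad|\nabla_X\nabla_zk_{ij}|\le\frac{\delta}{|z-z'|}.\tag{22}$$

*The shapes.* By (10) and Theorem 1(b), for small $\varepsilon$ the triple
$$\Big(f_i,\ \frac{k_{ii}}{b(X_i)},\ \frac{\kappa_j\,k_{ij}f_j}{\kappa_i\,b(X_i)}\Big)\qquad(j\neq i)$$
is a $\delta_0$-vortex. So is $(f_i^*,0,0)$. Proposition 8 gives
$$\|f_i-f_i^*\|_{L^1}+[v_i-N*f_i^*]_{1/2}\le\delta .$$
The radial derivative of $N*f_i^*$ is negative at $a_i$. So (11) and (8) give the assertion about the cores.

Now take two maximizers with $|X-X'|<L^{-A-1}$. The segment from $X$ to $X'$ lies in $\mathcal U_{A+1}$. By the kernel bounds, the error term $e$ in Proposition 8 satisfies
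$$\|\nabla e\|_\infty\le\delta\big(|X-X'|+\|f-f'\|_{L^1}\big).$$
Apply the proposition to each core, sum, and absorb the last term. This gives $\|f-f'\|_{L^1}\le\delta|X-X'|$.

*The centres.* Let $\mathcal E(Y,f)=E(\zeta[Y,f])-W_\varepsilon(Y)$. The point $X$ is a local maximum of $Y\mapsto E(\zeta[Y,f])$, so
$$\nabla W_\varepsilon(X)=-\nabla_Y\mathcal E(X,f).$$
The shapes are bounded and lie within $\delta$ of $f^*$ in $L^1$. Hence (9) and (22) give
$$|\nabla_Y\mathcal E(Y,f)|+|\nabla^2_Y\mathcal E(Y,f)|\le\delta,\qquad|\nabla_Y\mathcal E(Y,f)-\nabla_Y\mathcal E(Y,f')|\le C\|f-f'\|_{L^1}.$$
This proves (1). It also proves (2) when $|X-X'|<L^{-A-1}$. In the remaining case, (2) follows from (1) by increasing $C$. ∎

### 6.2 Proof of Theorem 4

By (2), two maximizers coincide as soon as their centres satisfy
$$\big(\nabla W_\varepsilon(X)-\nabla W_\varepsilon(X')\big)\cdot(X-X')\le-c|X-X'|^2\tag{23}$$
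with $c>0$ independent of $\varepsilon$.

(a) By the last part of Lemma 5,
$$W_\varepsilon\big((P,P)+y/\sqrt L\big)-c_\varepsilon\to\frac\beta{2\pi}w(y)\quad\text{in }C^2_{\rm loc}(\{y_1\ne y_2\}).$$
By (13), the Hessian of $w$ at a maximum is block diagonal in $(\bar y,\eta)$. The first block is $-\Sigma Q/2$. The second has the eigenvalue $-m^2q_1/\Sigma$ along $\eta$, and the eigenvalue $-m^2(q_2-q_1)/(2\Sigma)$ perpendicular to $\eta$.

If $q_1<q_2$, then $w$ has exactly two maxima, and both are nondegenerate. By Theorem 2(a), the rescaled centres of each maximizer are close to one of them. Inequality (23) holds for two maximizers close to the same one. In the symmetric case, $-\zeta$ is a second maximizer.

(b) By (12), $\max W_\varepsilon\ge\sum\kappa_i^2\beta L/4\pi-C$. Theorem 1(c) and (12) then give $K(X_1,X_2)\le C$. By (3), the centres approach distinct deepest points. Near such a tuple, $W_\varepsilon$ equals $\frac L{4\pi}\sum\kappa_i^2b(X_i)$ plus a $C^2$ function independent of $\varepsilon$. This gives (23).

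(c) Here $W_\varepsilon$ differs from the stated function by a constant. By (3) and (12), that function tends to $-\infty$ when a point approaches the shore or the two points collide. By Theorem 1(c), $X$ approaches its set of global maxima. This set is finite, and nondegeneracy gives (23) near each of its points.

(d) Rotating a maximizer produces a maximizer. Its centres depend continuously on the angle and follow the rotation up to $O(\varepsilon)$, while $|X_1-X_2|\ge cL^{-1/2}$. So we can rotate any two maximizers until $X_1-X_2$ and $X_1'-X_2'$ are both positive multiples of $(1,0)$.

Their rescaled centres are then close to the same maximum of $w$. The difference $X-X'$ lies in the subspace where the $\eta$-component is parallel to $(1,0)$. On this subspace, the Hessian computed in (a) is negative definite. So (23) holds.

*Stability.* We follow Burton's argument [B2]. In cases (a)–(c) there are finitely many maximizers. Let $r>0$ be smaller than the distance from $\zeta$ to the others. If stability fails, then for some such $r$ there are curves $\tilde\zeta_l$ and times $t_l$ with
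$$\tilde\zeta_l(0)\to\zeta,\qquad\|\tilde\zeta_l(t_l)-\zeta\|_p=r.$$
Choose $\zeta_l\in\mathcal R_\varepsilon$ arranged in the same order as $\tilde\zeta_l(t_l)$. The distribution is conserved, and decreasing rearrangement is an $L^p$ contraction. Hence
$$\|\zeta_l-\tilde\zeta_l(t_l)\|_p\le\|\zeta-\tilde\zeta_l(0)\|_p\to0.$$
By conservation of energy, $(\zeta_l)$ is a maximizing sequence. By Lemma 6, a subsequence converges to a maximizer at distance $r$ from $\zeta$. This contradicts the choice of $r$. ∎

**Scope.** The threshold for $\varepsilon$ depends on the profiles. Theorems 3 and 4 are proved only for bounded profiles. When the deepest points are all on the shore, Theorems 1 and 3 apply, but we do not count the maximizers.
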